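\documentclass{article}

\usepackage[a4paper, total={140mm,237mm}, left=35mm, top=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Invariant Keisler measures and induced matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Marimon proved that an $\omega$-categorical supersimple theory of finite $SU$-rank can have a non-forking formula which is null for every invariant Keisler measure. We give a short proof of this theorem. The structure is the generic tetrahedron-free $3$-hypergraph, which Braunfeld, Jahel and Marimon showed to be an example by probabilistic methods. We use one explicit configuration of parameters, finite additivity, and the fact that $k!$ grows faster than any exponential.
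\end{abstract}

\section{Introduction}

A formula which forks over $\emptyset$ is null for every invariant Keisler measure, that is, it is \textbf{universally measure zero}. Chernikov, Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay and Ramsey \cite{seven} showed that the converse can fail in a simple theory. Marimon \cite{Mar} then showed that it can fail even when the theory is also $\omega$-categorical. The purpose of this article is to give an elementary proof of his result:

\begin{customthm}{\ref{mainthm}}
For some $\omega$-categorical supersimple theories of finite $SU$-rank, there is a universally measure zero formula which does not fork over $\emptyset$. One can take the $SU$-rank to be $1$ and the language to be a single ternary relation.
\end{customthm}

The proof in \cite{Mar} passes to ergodic measures and applies a theorem of Jahel and Tsankov \cite{JT} on unitary representations of automorphism groups. Its example is a Hrushovski construction, whose supersimplicity and weak elimination of imaginaries are established in \cite{MarMS}.

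The closest work to ours, and the simplest earlier proof we know of, is by Braunfeld, Jahel and Marimon \cite[Theorems A and C]{BJM}. Their examples include the generic tetrahedron-free $3$-hypergraph, which had been shown not to be $MS$-measurable in \cite{thesis}. They prove that its invariant measures are exchangeable, extending a method of Angel, Kechris and Lyons \cite{AKL}. This involves a reduction to an asymptotic statement about finite structures, a supply of dense hypergraphs avoiding certain configurations, and a random construction controlled by a concentration inequality.

We take the example from \cite{BJM}. Our contribution is the proof that the formula is null, which needs none of those steps. Each element $x$ defines a bipartite graph on fixed parameters $a_i,b_j$. We arrange that if $x$ satisfies $k$ of a chosen list of conjugates of the formula, then this graph induces a prescribed perfect matching on $k+k$ vertices. All $k!$ perfect matchings on these vertices are equally likely, so the set of such $x$ has measure at most $1/k!$. Sets of a fixed positive measure cannot have intersections that small. The last step compares two growth rates, and in this respect it is related to \cite{AKL,BJM}.

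Section \ref{matchings} contains this counting argument. In Section \ref{counterex} we describe the hypergraph, prove that it is supersimple, and deduce the theorem.

We quote only two textbook results. The first is Fra\"iss\'e's theorem \cite[\S 4.4]{TZ}: in a finite relational language, a hereditary class of finite structures with joint embedding, amalgamation and arbitrarily large members is the age of a countable homogeneous structure, whose theory is $\omega$-categorical and eliminates quantifiers. The second is that if every complete type in finitely many variables does not divide over some finite subset of its domain, then the theory is supersimple and forking equals dividing \cite[Chapter 2]{Kim}.

Throughout, $\mathbb{M}$ is a monster model of a complete theory and sets of parameters are small. Overlined letters are finite tuples, which we also regard as sets. We write $[n]=\{1,\dots,n\}$.

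\section{Keisler measures and induced matchings}\label{matchings}

In this section the theory is arbitrary.

\begin{definition}
A \textbf{Keisler measure} in the variable $x$ is a finitely additive probability measure $\mu$ on the subsets of $\mathbb{M}^x$ definable with parameters. It is \textbf{invariant} if $\mu(\tau X)=\mu(X)$ for all such sets $X$ and all $\tau\in\mathrm{Aut}(\mathbb{M})$.
\end{definition}

\begin{lemma}\label{count}
Let $R(x,y,z)$ be a formula without parameters. Let $a_i,b_i$ $(i\geq 1)$ be distinct elements such that every map which fixes the $a_i$ and permutes the $b_i$ is elementary. Let $Y_i$ $(i\geq 1)$ be definable sets such that, for all $i,j$ and all $x\in Y_i\cap Y_j$,
\begin{equation}\label{match}
R(x,a_i,b_j)\iff i=j.
\end{equation}
If an invariant Keisler measure $\mu$ gives every $Y_i$ the same measure $\varepsilon$, then $\varepsilon=0$.
\end{lemma}

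\begin{proof}
Let $I$ be a finite set of indices. For each permutation $\sigma$ of $I$, put
\[Z_\sigma=\{x : \text{for all } i,j\in I,\ R(x,a_i,b_{\sigma(j)})\iff i=j\}.\]
These $|I|!$ sets are pairwise disjoint. They have equal measure, since an automorphism fixing $a_i$ and sending $b_i$ to $b_{\sigma(i)}$ for $i\in I$ takes $Z_{\mathrm{id}}$ to $Z_\sigma$. By \eqref{match}, $\bigcap_{i\in I}Y_i\subseteq Z_{\mathrm{id}}$, and so
\begin{equation}\label{factorial}
\mu\Big(\bigcap_{i\in I}Y_i\Big)\leq\frac{1}{|I|!}.
\end{equation}

Now fix $n,k\geq1$. Partition $\mathbb{M}^x$ into the $2^n$ sets $X_I$, for $I\subseteq[n]$, where $x\in X_I$ means that $I=\{i\in[n] : x\in Y_i\}$. Then
\[n\varepsilon=\sum_{i=1}^n\mu(Y_i)=\sum_{I\subseteq[n]}|I|\,\mu(X_I)\leq k+\frac{2^n}{k!}.\]
Indeed, the terms with $|I|\leq k$ add up to at most $k$, and by \eqref{factorial} each other term is at most $|I|/|I|!\leq 1/k!$. For fixed $\ell\geq 1$, put $n=\ell k$, divide by $n$ and let $k\to\infty$. As $(2^\ell)^k/k!\to0$, we get $\varepsilon\leq1/\ell$. Since $\ell$ was arbitrary, $\varepsilon=0$.
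\end{proof}

\section{The counterexample}\label{counterex}

A \textbf{hypergraph} is a set with a family of $3$-element subsets, called \textbf{hyperedges}, which we encode by a symmetric ternary relation $R$. A \textbf{tetrahedron} is a set of four vertices, any three of which form a hyperedge.

Any two vertices of a tetrahedron lie in a common hyperedge. So gluing two tetrahedron-free hypergraphs along a common induced subhypergraph, possibly empty, creates no tetrahedron. Hence the finite tetrahedron-free hypergraphs have a Fra\"iss\'e limit. Its theory $T$ is $\omega$-categorical and eliminates quantifiers. From now on $\mathbb{M}\models T$. Homogeneity and compactness give the \textbf{extension property}: a small tetrahedron-free hypergraph containing $B\subset\mathbb{M}$ as an induced subhypergraph embeds in $\mathbb{M}$ over $B$.

The next lemma is well known (see \cite{Hru,Con}). We include a direct proof.

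\begin{lemma}\label{simple}
For every finite tuple $\bar d$ and every set $B$, the type $\mathrm{tp}(\bar d/B)$ does not divide over $A=\bar d\cap B$. Hence it does not fork over $A$, and $T$ is supersimple of $SU$-rank $1$.
\end{lemma}

\begin{proof}
Let $\psi(\bar x,\bar b)\in\mathrm{tp}(\bar d/B)$, where we may assume that $\bar b$ contains $A$ and has no repeated entries. Let $(\bar b_i)_{i<\omega}$ be $A$-indiscernible with $\bar b_0=\bar b$. By indiscernibility, some coordinates are constant along the sequence, and all the remaining entries are pairwise distinct.

Obtain $\bar e$ from $\bar d$ by replacing each element outside $A$ by its own new vertex. Extend the hypergraph induced on $\bigcup_i\bar b_i$ to the new vertices, adding only the hyperedges needed to make each $H_i=\bar e\bar b_i$ a copy of $\bar d\bar b$. Any two of the $H_i$ meet in the same set $K$, consisting of $\bar e$ and the constant entries. The requirements are compatible, because $\bar b_i$ has the same type as $\bar b$ and the coordinatewise bijections $H_i\to\bar d\bar b$ agree on $K$.

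Suppose that the result contains a tetrahedron $S$. It has a new vertex $v$. It is contained in no $H_i$, so it also has a vertex $u\notin K$, which lies in exactly one $H_i$. Each hyperedge through $v$ lies in some $H_j$, so each hyperedge through both $u$ and $v$ lies in $H_i$. Thus $S\subseteq H_i$, a contradiction.

By the extension property we may therefore take $\bar e$ in $\mathbb{M}$, and by quantifier elimination it satisfies every $\psi(\bar x,\bar b_i)$. This proves the first statement. As $A$ is finite, $T$ is supersimple and forking equals dividing. For a single element $d$, the type $\mathrm{tp}(d/B)$ can fork over a subset of $B$ only if $d\in B$. So every forking extension of a $1$-type is algebraic, and the $SU$-rank is $1$.
\end{proof}

\begin{remark}
Invariant Keisler measures on $\mathbb{M}$ do exist. The conditions $x\neq a$ and $\neg R(x,a,b)$, for all $a,b\in\mathbb{M}$, determine an invariant global type, and hence an invariant $\{0,1\}$-valued measure.
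\end{remark}

\begin{theorem}\label{formula}
Let $a,b,c\in\mathbb{M}$ be distinct vertices which do not form a hyperedge. Then
\[\phi(x,a,b,c):=R(x,a,b)\wedge R(x,a,c)\wedge R(x,b,c)\]
does not fork over $\emptyset$ and is universally measure zero.
\end{theorem}

\begin{proof}
By the extension property the formula has a solution $d$. Since $d\notin\{a,b,c\}$, Lemma \ref{simple} shows that it does not fork over $\emptyset$.

Consider the hypergraph on distinct vertices $c,a_1,b_1,a_2,b_2,\dots$ whose hyperedges are exactly
\[\{c,a_i,b_j\}\qquad\text{for } i\neq j.\]
It is tetrahedron-free, as every hyperedge contains $c$. Embed it in $\mathbb{M}$ over $c$, and let $Y_i$ be the set defined by $\phi(x,a_i,b_i,c)$. We check the hypotheses of Lemma \ref{count}.

The $a_i$ and $b_i$ together span no hyperedge, so every permutation of them is elementary. Let $x\in Y_i\cap Y_j$. If $i=j$, then $R(x,a_i,b_j)$ holds by the definition of $\phi$. If $i\neq j$, then $\{x,a_i,c\}$, $\{x,b_j,c\}$ and $\{c,a_i,b_j\}$ are hyperedges, so $\{x,a_i,b_j\}$ is not, as it would complete a tetrahedron. This is \eqref{match}.

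Finally, each $(a_i,b_i,c)$ has the same type as $(a,b,c)$. So any invariant Keisler measure $\mu$ gives every $Y_i$ the measure $\mu(\phi(x,a,b,c))$, which is $0$ by Lemma \ref{count}.
\end{proof}

Lemma \ref{simple} and Theorem \ref{formula} together prove Marimon's theorem:

\begin{theorem}\label{mainthm}
For some $\omega$-categorical supersimple theories of finite $SU$-rank, there is a universally measure zero formula which does not fork over $\emptyset$. One can take the $SU$-rank to be $1$ and the language to be a single ternary relation.
\end{theorem}

\begin{remark}
The argument gives infinitely many such theories. For $m\geq4$, forbid the complete hypergraph on $m$ vertices in place of the tetrahedron. The construction of $T$ and the proof of Lemma \ref{simple} are unchanged. In the proof of Theorem \ref{formula}, replace $c$ by a set $C$ of $m-3$ vertices, and take as hyperedges all triples contained in some $C\cup\{a_i,b_j\}$ with $i\neq j$. No hyperedge contains two of the $a_i$ or two of the $b_i$. Hence every hyperedge meets $C$, and no $m$ vertices span a complete hypergraph. Let $Y_i$ consist of the $x$ forming a hyperedge with every pair from $C\cup\{a_i,b_i\}$. These sets are conjugate. They are non-empty, since $C\cup\{a_i,b_i\}$ is not complete, and so do not fork over $\emptyset$. They satisfy \eqref{match}, since otherwise $C\cup\{a_i,b_j,x\}$ would be complete for some $i\neq j$. So Lemma \ref{count} applies.
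\end{remark}

\subsection{Conclusions}

The vertex $c$ forces a particular matching, but it does not occur in the formula describing that matching. Once $c$ is forgotten, the $b_i$ can be permuted freely. This is why we could bound the measure without any description of the invariant measures on $\mathbb{M}$.

The longer arguments give further results, which we have not reproved: the strong independence theorem of \cite{Mar} and the exchangeability theorem of \cite{BJM}. Also, the example in \cite{Mar} is a graph, whereas our configuration relies on a ternary relation.

\begin{question}
Is there a comparably short proof of the first assertion of Theorem \ref{mainthm} in which the structure is a graph?
\end{question}

\end{document}
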